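\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptq}{p\times q}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
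\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate interpolation in generalized Schur classes]{Degenerate bitangential and Nehari--Takagi interpolation in generalized Schur classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30E05; Secondary 47A57, 47A68, 47B35, 47B50.}
\keywords{Bitangential interpolation, generalized Schur class, singular Pick matrix, Nehari--Takagi problem, partial indices}

\begin{abstract}
A linear fractional description of the solutions of the bitangential interpolation problem of Derkach and Dym is obtained for every Hermitian Pick matrix and every number $\kappa$ of negative squares. Neither an invariant pseudoinverse of the Pick matrix nor the minimality of $\kappa$ is required. The description is then extended to the Schur--Takagi problem with arbitrary inner data and to the Nehari--Takagi problem with an arbitrary bounded matrix symbol, with no invertibility or Fredholm assumption. One transformation serves for all $\kappa$, and the degeneracy enters only through a finite list of integers.
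\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to parametrize the solutions of interpolation problems in the generalized Schur class $\cS_\kappa^{\ptq}$ when the Pick matrix, or the Pick operator, is not invertible. We work in the unit disc $\DD$ with boundary $\TT$ and write mvf for matrix valued function. Functions of bounded type are identified with their boundary values.

Let $P_+$ and $P_-$ be the orthogonal projections of $L_2^k$ onto the Hardy space $H_2^k$ and onto $(H_2^k)^\perp$. Let $\cB^{\ptq}$ be the closed unit ball of $L_\infty^{\ptq}$, and let $H_G=P_-G|_{H_2^q}$ be the Hankel operator with symbol $G$. The algebra of quotients $h/B$, where $h\in H_\infty$ and $B$ is a finite Blaschke product, is denoted by $\gH$, and $M_\pi(G)$ is the total pole multiplicity of $G$ in $\DD$. By Kronecker's theorem, $H_G$ has finite rank if and only if $G\in\gH^{\ptq}$, and then $\rank H_G=M_\pi(G)$. By the theorem of Kre\u{\i}n and Langer \cite{KL},
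\[
\cS_\kappa^{\ptq}=\{s\in\cB^{\ptq}:\ \rank H_s=\kappa\}.
\]
We put $\cS^{\ptq}=\cS_0^{\ptq}$, $\cS_\bullet^{\ptq}=\bigcup_{\kappa\ge0}\cS_\kappa^{\ptq}$, $m=p+q$ and $J=j_{pq}=\diag(I_p,-I_q)$. For a block mvf $W=[w_{ij}]_{i,j=1}^2$ let
\[
T_W[\eps]=(w_{11}\eps+w_{12})(w_{21}\eps+w_{22})^{-1}.
\]
The dimension of the negative spectral subspace of a selfadjoint operator $A$ is $\nu_-(A)$.

The {\bf bitangential interpolation problem} of Derkach and Dym \cite{DD10} has the data
\[
M=\begin{bmatrix}A_1&0\\0&I_{n_2}\end{bmatrix},\quad
N=\begin{bmatrix}I_{n_1}&0\\0&A_2\end{bmatrix},\quad
C=\begin{bmatrix}\bC_1&\bC_2\end{bmatrix}=\begin{bmatrix}C_{11}&C_{12}\\C_{21}&C_{22}\end{bmatrix}\in\CC^{m\times n}
\]
and $P=[P_{ij}]_{i,j=1}^2\in\CC^{n\times n}$, where $n=n_1+n_2$ and one of $n_1,n_2$ may be zero. Put $F(\lam)=C(M-\lam N)^{-1}$. We assume:
\begin{enumerate}
\item[(B1)] $\sigma(A_1)\cup\sigma(A_2)\subset\DD$;
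\item[(B2)] $P=P^*$ and $M^*PM-N^*PN=C^*JC$;
\item[(O)] $Fu\equiv0$ only for $u=0$.
\end{enumerate}
Condition (O) costs no generality; see Remark~\ref{rem:obs}. For $s\in\cS_\kappa^{\ptq}$ with Kre\u{\i}n--Langer factorizations $s=b_\ell^{-1}s_\ell=s_rb_r^{-1}$, let $\Gamma=H_s^\dagger P_-$, where $\dagger$ denotes the Moore--Penrose inverse. Define $P_s\in\CC^{n\times n}$ by
\begin{equation}\label{eq:Ps}
v^*P_su=\left\langle\left\{\Delta_s+\Delta_s\begin{bmatrix}0&\Gamma^*\\ \Gamma&0\end{bmatrix}\Delta_s\right\}Fu,Fv\right\rangle,
\qquad \Delta_s=\begin{bmatrix}I_p&-s\\-s^*&I_q\end{bmatrix}.
\end{equation}
The solution set $\cS_\kappa(M,N,C,P)$ consists of those $s\in\cS_\kappa^{\ptq}$ for which
\begin{enumerate}
\item[(C1)] $[\,b_\ell\ \ -s_\ell\,]Fu\in H_2^p$ for all $u\in\CC^n$;
\item[(C2)] $[\,-s_r^*\ \ b_r^*\,]Fu\in(H_2^q)^\perp$ for all $u\in\CC^n$;
\item[(C3)] $P_s\le P$.
\end{enumerate}

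The main results of \cite{DD10}, Theorems 1.2 and 1.3 there, describe this set under the hypothesis (B3) that $(C_{12},A_2)$ and $(C_{21},A_1)$ are observable, which is stronger than (O). For singular $P$ they need two more hypotheses. One is that $\kappa=\nu_-(P)$. The other, (B4), asks for a Hermitian matrix $X$ with $XPX=X$ and $PXP=P$ whose range is invariant under $M$ and $N$. We remove all three.

Our parameters come from the following classes. Let $\bk=(k_1,\dots,k_\nu)$ be a list of integers $1\le k_1\le\dots\le k_\nu$ with $0\le\nu\le\min\{p,q\}$, and put
\[
\delta=\diag(\lam^{k_1},\dots,\lam^{k_\nu}),\qquad
d=\begin{bmatrix}I_{p-\nu}&0\\0&\delta\end{bmatrix},\qquad
E=\begin{bmatrix}0&0\\0&I_\nu\end{bmatrix}\in\CC^{\ptq},
\]
\begin{equation}\label{eq:Ej}
\pi_\bk(\eps)=M_\pi\bigl(d^{-1}(\eps-E)\bigr),\qquad
\cE_j^{\ptq}(\bk)=\{\eps\in\cS_\bullet^{\ptq}:\ \pi_\bk(\eps)=j\}.
\end{equation}
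These classes partition $\cS_\bullet^{\ptq}$ and are empty for $j<0$. If $\nu=0$, then $\cE_j^{\ptq}(\bk)=\cS_j^{\ptq}$. By the maximum principle,
\begin{equation}\label{eq:E0}
\cE_0^{\ptq}(\bk)=\{\diag(\widetilde\eps,I_\nu):\ \widetilde\eps\in\cS^{(p-\nu)\times(q-\nu)}\}.
\end{equation}
Remark~\ref{rem:free} shows how to generate the other classes from Blaschke--Potapov products and Schur functions.

\begin{thm}\label{thm:1}
Let {\rm(B1)}, {\rm(B2)} and {\rm(O)} hold and let $\kappa_1=\nu_-(P)$. Then there are a list $\bk$ and a rational mvf $W$, holomorphic and $J$-unitary on $\TT$, with the following properties.
\begin{enumerate}
\item[\rm(I)] For every $\kappa\ge0$,
\begin{equation}\label{eq:main1}
\cS_\kappa(M,N,C,P)=T_W\bigl[\cE_{\kappa-\kappa_1}^{\ptq}(\bk)\bigr]\cap\cS_\kappa^{\ptq}.
\end{equation}
\item[\rm(II)] Let $\eps\in\cE_{\kappa-\kappa_1}^{\ptq}(\bk)$, let $d^{-1}(\eps-E)=\theta_\ell^{-1}h_\ell=h_r\theta_r^{-1}$ be coprime factorizations as in \eqref{eq:coprime}, and let $\Theta=W\left[\begin{smallmatrix}d&E\\0&I_q\end{smallmatrix}\right]$. Then $M_\pi(T_W[\eps])\le\kappa$, with equality if and only if
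\[
{\rm(a)}\ \ M_\pi\bigl([\,\theta_\ell\ \ -h_\ell\,]\Theta^{-1}\bigr)=n_2
\qquad\text{and}\qquad
{\rm(b)}\ \ M_\pi\bigl(\Theta\col(h_r,\theta_r)\bigr)=n_1.
\]
\item[\rm(III)] $k_1+\dots+k_\nu=\dim\ker P$, and for every $\mu\in\TT$ and $j\ge1$,
\[
\sum_{i=1}^\nu\min\{k_i,j\}=\rank\col\bigl(P,F(\mu),F'(\mu),\dots,F^{(j-1)}(\mu)\bigr)-\rank P.
\]
\end{enumerate}
\end{thm}
\begin{proof} This is given in subsection~\ref{sub:pf1}. \end{proof}

The case $j=1$ of (III) gives $\nu=\dim F(\mu)\ker P$, which is the number $\nu$ of \cite{DD10}. Thus, by \eqref{eq:E0}, formula \eqref{eq:main1} takes the form of \cite[Theorem 1.2]{DD10} when $\kappa=\kappa_1$. It takes the form of \cite[Theorem 1.3]{DD10} when $P$ is invertible.

The same classes govern problems with infinitely many interpolation conditions. For $f\in L_\infty^{\ptq}$, the {\bf Nehari--Takagi problem} is to describe the sets
\[
\cN_\kappa(f)=\{g\in\cB^{\ptq}:\ \rank H_{g-f}=\kappa\},\qquad
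\cN_\bullet(f)=\bigcup_{\kappa\ge0}\cN_\kappa(f).
\]
Its Pick operator is $\bP=I-H_f^*H_f$. The matrix version of the Adamyan--Arov--Kre\u{\i}n theorem (\cite{AAK,BH,Tr}; see \cite[Chapter 4]{Pe}) states that
\begin{equation}\label{eq:AAK}
\min\{\rank H_{g-f}:\ g\in\cB^{\ptq}\}=\nu_-(\bP).
\end{equation}
Hence the only hypothesis of the next theorem is necessary for $\cN_\bullet(f)$ to be nonempty. Ranks and spans of mvf's are taken over the field $\gF$ of meromorphic functions of bounded type in $\DD$.

\begin{thm}\label{thm:2}
Let $f\in L_\infty^{\ptq}$ and $\kappa_1=\nu_-(\bP)<\infty$. Then either $\cN_\bullet(f)=\cN_{\kappa_1}(f)$ consists of one mvf, or there are integers $1\le p'\le p$ and $1\le q'\le q$, a list $\bk$ of length $\nu\le\min\{p',q'\}$, a mvf $G_0\in\gH^{\ptq}$ and mvf's of full rank
\[
a\in\gH^{p\times p'},\qquad b\in H_\infty^{q'\times q},\qquad V\in\gH^{(p'+q')\times(p'+q')}
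\]
such that the transformation
\begin{equation}\label{eq:main2}
\mathsf T[\eps]=f+G_0+a\,T_V[\eps]\,b
\end{equation}
is defined on $\cS_\bullet^{p'\times q'}$ and maps $\cE_{\kappa-\kappa_1}^{p'\times q'}(\bk)$ bijectively onto $\cN_\kappa(f)$ for every $\kappa\ge0$.
\end{thm}
\begin{proof} This is given in subsection~\ref{sub:pf2}. \end{proof}

\begin{thm}\label{thm:3}
In the second alternative of Theorem~\ref{thm:2} the following hold.
\begin{enumerate}
\item[\rm(I)] The integers $p'$, $q'$ and the list $\bk$ are uniquely determined by $f$. Namely, $p'$ and $q'$ are the dimensions of the spans of the columns and of the rows of all the differences of elements of $\cN_\bullet(f)$. For $\kappa\ge\kappa_1$, the largest rank of $g-g'$ with $g\in\bigcup_{j\le\kappa}\cN_j(f)$ and $g'\in\cN_{\kappa_1}(f)$ is
\begin{equation}\label{eq:rho}
\varrho(\kappa)=\min\{p',q'\}-\nu+\max\{l:\ 0\le l\le\nu,\ k_1+\dots+k_l\le\kappa-\kappa_1\}.
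\end{equation}
\item[\rm(II)] For $\kappa>\kappa_1$, the set $\cN_\kappa(f)$ is empty if and only if $\nu=\min\{p',q'\}$ and $\kappa<\kappa_1+k_1$.
\end{enumerate}
Moreover, if $\kappa_1<\infty$ and $\bP$ is Fredholm, then the second alternative holds with $p'=p$, $q'=q$ and $k_1+\dots+k_\nu=\dim\ker\bP$.
\end{thm}
\begin{proof} This is given in subsection~\ref{sub:pf3}. \end{proof}

Without the Fredholm property the kernel of $\bP$ need not detect $\bk$. In Example~\ref{ex:hidden} the operator $\bP$ is nonnegative and injective, while $k_1$ is arbitrarily large. This resembles the index of determinacy in the moment problem; see \cite{BeDu,LW}.

For finite data with invertible $P$ we refer to \cite{BH,BGR,DD10,BB}. Singular matrix problems were treated for $\kappa=0$ in \cite{BD} and for the least value of $\kappa$ in \cite{BH,Gl,DD10}. For scalar functions and finitely many conditions, the singular case with larger $\kappa$, including the gap in the admissible values of $\kappa$, is due to Woracek \cite{Wo} and Bolotnikov \cite{Bol}; see \cite{DHS} for the moment problem.

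For general symbols, $\cN_0(f)$ was parametrized by Adamyan \cite{Ad} in the completely indeterminate case and by Kheifets \cite{Kh} in general. The scalar problem with invertible $\bP$ and $\kappa=\kappa_1$ goes back to \cite{AAK}. The results closest to Theorem~\ref{thm:2} that we know of are those of Derkach and Dym \cite{DD14} and of Derkach and Sukhorukova \cite{DS}. They cover all $\kappa\ge\kappa_1$ for $f=b_1^*Kb_2^*$ with $K\in H_\infty^{\ptq}$, provided that the Pick operator is boundedly invertible and the inner mvf's $b_1,b_2$ are holomorphic at a common point of $\TT$. Corollary~\ref{cor:ST} needs neither assumption.

The coefficients here are less explicit than in those papers. The mvf $W$ is built from a Wiener--Hopf factorization of a rational mvf, and the proof of \eqref{eq:main2} uses a normal families argument. Also, as in \cite{DD10}, the conditions (a) and (b) may exclude every parameter; we do not discuss when this happens.

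Section 2 contains an index formula and a normal form for shift invariant subspaces. Section 3 treats finite data and Section 4 arbitrary symbols. The passage to the right half plane is described in Section 5.

\section{Preliminaries}

\subsection{Poles and graphs}
Let $\cO=\cO_\om$ be the ring of germs of holomorphic functions at $\om\in\DD$. The pole multiplicity at $\om$ of a meromorphic $\ptq$ mvf $G$ is
\begin{equation}\label{eq:local}
M_\pi(G,\om)=\dim\cO^q/\{y\in\cO^q:\ Gy\in\cO^p\},
\end{equation}
and $M_\pi(G)=\sum_\om M_\pi(G,\om)$. Every $G\in\gH^{\ptq}$ has coprime factorizations
\begin{equation}\label{eq:coprime}
G=\theta_\ell^{-1}h_\ell=h_r\theta_r^{-1},\qquad h_\ell,h_r\in H_\infty^{\ptq}.
\end{equation}
Here $\theta_\ell,\theta_r$ are Blaschke--Potapov products of degree $M_\pi(G)$, the mvf $[\,\theta_\ell\ \ -h_\ell\,]$ has a right inverse over $H_\infty$, and $\col(h_r,\theta_r)$ has a left inverse over $H_\infty$; see \cite[Sections 2.1 and 4.1]{DD10}. Consequently the graph $\cG_G=\col(G,I_q)L_2^q$ is the kernel of $[\,\theta_\ell\ \ -h_\ell\,]$ in $L_2^m$, and
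\begin{equation}\label{eq:graph}
\cG_G\cap H_2^m=\col(h_r,\theta_r)H_2^q,\qquad [\,\theta_\ell\ \ -h_\ell\,]H_2^m=H_2^p.
\end{equation}

\begin{lem}\label{lem:compact}
Let $G_i\in\gH^{\ptq}$ be a sequence that is bounded in $L_\infty^{\ptq}$, with $M_\pi(G_i)\le\kappa$. Then a subsequence converges to some $G\in\gH^{\ptq}$ with $M_\pi(G)\le\kappa$, both weak$^*$ on $\TT$ and pointwise in $\DD$ outside a finite set.
\end{lem}
\begin{proof}
Write $G_i=h_i/B_i$ with $h_i\in H_\infty^{\ptq}$ and scalar Blaschke products $B_i$ of degree at most $\kappa$. Along a subsequence, $h_i\to h$ weak$^*$, and $B_i$ tends to a finite Blaschke product $B$ at all but finitely many points of $\overline\DD$. Then $G_i\to G=h/B$ in both senses. Since $H_{G_i}\to H_G$ weakly, $\rank H_G\le\kappa$.
\end{proof}

\subsection{Lattices and linear fractional transformations}
We use the method of graph subspaces of Ball and Helton \cite{BH}. The space $L_2^m$ is equipped with the form $[x,y]=\langle Jx,y\rangle$. For two subspaces put
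\[
\dim(X:Y)=\dim X/(X\cap Y)-\dim Y/(X\cap Y).
\]
If all the quotients involved are finite dimensional, then $\dim(X:Z)=\dim(X:Y)+\dim(Y:Z)$.

Let $\cW$ be the Wiener algebra on $\TT$. A {\it lattice} is a subspace $\cM=\Theta H_2^m$, where $\Theta$ is invertible in $\cW^{m\times m}$ and the entries of its last $q$ rows belong to $\gH$. It is {\it rational} if $\Theta$ can be chosen rational. By the Beurling--Lax theorem, the rational lattices are the subspaces that are invariant under multiplication by $\lam$ and lie between $BH_2^m$ and $B^{-1}H_2^m$ for some finite Blaschke product $B$.

For a lattice $\cM$ and $g\in\cB^{\ptq}$ put
\[
Y_\cM(g)=\{y\in L_2^q:\ \col(gy,y)\in\cM\},\qquad \iota_\cM(g)=\dim\bigl(H_2^q:Y_\cM(g)\bigr).
\]
The space $Y_\cM(g)$ is closed and $P_-Y_\cM(g)$ is finite dimensional. Hence $\iota_\cM(g)$ is an integer or $+\infty$. It is finite exactly when $P_+:Y_\cM(g)\to H_2^q$ is Fredholm, and then it is minus the index of this operator. Directly from the definition, for $f\in\cW^{\ptq}$,
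\begin{equation}\label{eq:triang}
\cM=\begin{bmatrix}d&f\\0&I_q\end{bmatrix}H_2^m\quad\Longrightarrow\quad \iota_\cM(g)=\rank H_{d^{-1}(g-f)}.
\end{equation}
The lattice \eqref{eq:triang} with $f=E$ is denoted by $\cM_\bk$. If $\cM$ is rational, then comparison with $H_2^m$ shows that $\iota_\cM$ is finite exactly on $\cS_\bullet^{\ptq}$, where
\begin{equation}\label{eq:compare}
\iota_\cM(s)-M_\pi(s)=\dim(\cG_s\cap H_2^m:\cG_s\cap\cM).
\end{equation}

\begin{lem}\label{lem:cov}
Let $W\in\cW^{m\times m}$ be $J$-unitary on $\TT$, and let $\cM$ and $W\cM$ be lattices. Then $T_W$ is a bijection of $\cB^{\ptq}$ and
\[
\iota_{W\cM}(T_W[\eps])=\iota_\cM(\eps)+\wind\det w_{22}\qquad\text{for }\eps\in\cB^{\ptq}.
\]
In particular, if $W$ is rational, then $T_W$ is a bijection of $\cS_\bullet^{\ptq}$.
\end{lem}
\begin{proof}
A $J$-unitary matrix acts bijectively on contractive matrices, which gives the first assertion. Since $w_{22}w_{22}^*=I_q+w_{21}w_{21}^*$, we have $\|w_{22}^{-1}w_{21}\|_\infty<1$. Thus
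\[
\phi=w_{21}\eps+w_{22}=w_{22}(I_q+w_{22}^{-1}w_{21}\eps)
\]
is invertible in $L_\infty^{q\times q}$. The first factor on the right is continuous, and the second is the symbol of an invertible Toeplitz operator. Therefore $P_+\phi|_{H_2^q}$ is Fredholm of index $-\wind\det w_{22}$.

The identity $W\col(\eps,I_q)=\col(T_W[\eps],I_q)\phi$ gives $Y_{W\cM}(T_W[\eps])=\phi Y_\cM(\eps)$. On $Y_\cM(\eps)$ the operators $P_+\phi$ and $P_+\phi P_+$ differ by an operator of finite rank. The formula follows from the additivity of the Fredholm index.
\end{proof}

\subsection{A normal form}
The next lemma is a form of the factorization theorem for Hermitian mvf's of Nikolaichuk and Spitkovskii \cite{NS}. We include a proof.

\begin{lem}\label{lem:normal}
Every lattice has the form $\cM=W\cM_\bk$ for some list $\bk$ and some $W\in\cW^{m\times m}$ that is $J$-unitary on $\TT$, with $W$ rational if $\cM$ is rational. The isotropic part $\cM^0=\{x\in\cM:[x,\cM]=0\}$ is
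\begin{equation}\label{eq:iso}
\cM^0=\{W\col(0_{p-\nu},\xi,0_{q-\nu},\xi):\ \xi_i\text{ is a polynomial of degree}<k_i,\ 1\le i\le\nu\}.
\end{equation}
\end{lem}
\begin{proof}
Let $\cA$ be $\cW$ or, in the rational case, the algebra of rational functions with no poles on $\TT$, and let $\cA_+=\cA\cap H_\infty$. Let $\cM=\Theta H_2^m$ and $A=\Theta^*J\Theta$. We may multiply $\Theta$ on the right by any invertible element of $\cA_+^{m\times m}$.

There is a Wiener--Hopf factorization $A=A_-\Lambda A_+$, in which $A_+$ and $A_-^*$ are invertible over $\cA_+$ and $\Lambda$ is a diagonal matrix of powers of $\lam$, unique up to order \cite{CG}. As $A=A_+^*\Lambda^{-1}A_-^*$ is another such factorization, we may assume that $\Lambda^{-1}=\diag(\delta,I_{m-2\nu},\delta^{-1})$. After replacing $\Theta$ by $\Theta A_+^{-1}$ we have $A=\Lambda^{-1}Q$ with $Q$ invertible over $\cA_+$.

Decompose $A$ and $Q$ into $3\times3$ blocks. The equality $A=A^*$ gives $\delta Q_{11}=(\delta Q_{11})^*$, $\delta Q_{12}=Q_{21}^*$ and $Q_{22}=Q_{22}^*$. Hence $Q_{11},Q_{12},Q_{21}$ vanish and $A_{22}=Q_{22}$ is constant. It follows that $Q_{13}$ and $Q_{22}$ are invertible over $\cA_+$.

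Write $\Theta=[\,\Theta_1\ \Theta_2\ \Theta_3\,]$ and change $\Theta_3$ three times, recomputing $A$ each time. Replacing $\Theta_3$ by $\Theta_3Q_{13}^{-1}$ gives $A_{13}=\delta$, and $A_{23}$ still has entries in $\cA_+$. Replacing $\Theta_3$ by $\Theta_3-\Theta_2A_{22}^{-1}A_{23}$ then gives $A_{23}=0$. Finally, write $A_{33}=X+X^*$ with $X$ over $\cA_+$ and replace $\Theta_3$ by $\Theta_3-\Theta_1\delta X$. The result is
\[
A=\begin{bmatrix}0&0&\delta\\0&A_{22}&0\\ \delta^*&0&0\end{bmatrix}.
\]
By the law of inertia $\nu\le\min\{p,q\}$, and a constant change of $\Theta_2$ makes $A_{22}=j_{p-\nu,q-\nu}$.

Define $\Theta_\bk$ by
\[
\Theta_\bk\col(\xi,u,v,\eta)=\col\Bigl(u,\frac{\xi+\delta\eta}{\sqrt2},v,\frac{\xi-\delta\eta}{\sqrt2}\Bigr).
\]
Then $\Theta_\bk^*J\Theta_\bk=A$ and $\Theta_\bk H_2^m=\cM_\bk$, so $W=\Theta\Theta_\bk^{-1}$ is as required. For $x=\col(\xi,u,v,\eta)\in H_2^m$, the vector $\Theta x$ is in $\cM^0$ if and only if $Ax\perp H_2^m$. This means that $u,v,\eta$ vanish and $\delta^*\xi\perp H_2^\nu$, which is \eqref{eq:iso}.
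\end{proof}

\begin{remark}\label{rem:free}
By \eqref{eq:coprime}, the elements of $\cE_j^{\ptq}(\bk)$ are the mvf's $\sigma\theta^{-1}$, where $\theta$ is a Blaschke--Potapov product of degree $j$, $\sigma=E\theta+dh\in\cS^{\ptq}$ with $h\in H_\infty^{\ptq}$, and $h,\theta$ are right coprime. For {\it every} $\theta$, the set $\cS^{\ptq}\cap(E\theta+dH_\infty^{\ptq})$ contains $E\theta$. Lemmas~\ref{lem:cov} and~\ref{lem:normal}, applied to \eqref{eq:triang} with $f=E\theta$, show that this set is a linear fractional image of a class of the form \eqref{eq:E0}. Thus, apart from coprimeness, the parameters are a free Blaschke--Potapov product and a free Schur function.
\end{remark}

\section{Bitangential interpolation with an arbitrary Pick matrix}

\subsection{The lattice of the problem}
Assume (B1), (B2) and (O). Write $F=[\,F_1\ F_2\,]$, where
\[
F_1=\bC_1(A_1-\lam I_{n_1})^{-1},\qquad F_2=\bC_2(I_{n_2}-\lam A_2)^{-1}.
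\]
The columns of $F_1$ belong to $(H_2^m)^\perp$ and those of $F_2$ to $H_2^m$. Condition (B2) and expansion in Fourier series give
\begin{equation}\label{eq:gram}
\begin{gathered}
{}[F_1u,F_1u']=-u'^*P_{11}u,\qquad [F_2v,F_2v']=v'^*P_{22}v,\\
P_{21}A_1-A_2^*P_{21}=\bC_2^*J\bC_1.
\end{gathered}
\end{equation}
The following is a null-pole subspace in the sense of \cite{BGR}:
\[
\cM=\{F_1u+h:\ u\in\CC^{n_1},\ h\in H_2^m,\ [h,F_2v]=-v^*P_{21}u\text{ for all }v\in\CC^{n_2}\}.
\]
By (O), the space $P_-\cM=F_1\CC^{n_1}$ has dimension $n_1$, and $\cM\cap H_2^m$ has codimension $n_2$ in $H_2^m$. If $F_1u+h\in\cM$, then $\lam(F_1u+h)=F_1A_1u+(\lam h-\bC_1u)$ and
\[
[\lam h-\bC_1u,F_2v]=[h,F_2A_2v]-v^*\bC_2^*J\bC_1u=-v^*P_{21}A_1u.
\]
Thus $\lam\cM\subset\cM$. Since $F$ is rational, $\cM$ is a rational lattice. Fix a representation $\cM=W\cM_\bk$ as in Lemma~\ref{lem:normal}.

\begin{lem}\label{lem:cond}
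A mvf $s\in\cS_\bullet^{\ptq}$ satisfies {\rm(C1)--(C3)} if and only if
\[
{\rm(i)}\ \ \cG_s\cap H_2^m\subset\cM\qquad\text{and}\qquad{\rm(ii)}\ \ P_-(\cG_s\cap\cM)=F_1\CC^{n_1}.
\]
\end{lem}
\begin{proof}
Condition (C1) is automatic for the columns of $F_2$, and (C2) for those of $F_1$. By \eqref{eq:graph}, (C1) therefore says that for each $u\in\CC^{n_1}$ there is an $h\in H_2^m$ with $F_1u+h\in\cG_s$. In particular, it follows from (ii). Likewise, (C2) says that $[\cG_s\cap H_2^m,F_2v]=0$ for all $v$, which is (i).

Assume (C1) and (C2), and take such a pair $u,h$. Put $w=\col(u,v)$, $x=Fw$ and $y=F_2v-h\in H_2^m$, so that $x-y=F_1u+h\in\cG_s$. We use the subscripts $1$ and $2$ for the first $p$ and the last $q$ components of $x$ and $y$. Then $\Delta_sx=\col(\xi,\eta)$, where
\[
\xi=x_1-sx_2=y_1-sy_2,\qquad \eta=x_2-s^*x_1.
\]
Since $P_-\xi=-H_sy_2$, we have $\Gamma\xi+y_2\in\ker H_s=b_rH_2^q$. By (C2), $\eta$ is orthogonal to this space, so $\langle\Gamma\xi,\eta\rangle=-\langle y_2,\eta\rangle$. Also $\langle\Delta_sx,x\rangle=[x,x]+2\re\langle x_2,\eta\rangle$. Hence \eqref{eq:Ps} and \eqref{eq:gram} yield
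\begin{align*}
w^*P_sw&=[x,x]+2\re\langle x_2-y_2,\eta\rangle=[x,x]-2\re[F_1u+h,x]\\
&=u^*P_{11}u+v^*P_{22}v-2\re[h,F_2v].
\end{align*}
Thus $w^*(P-P_s)w=2\re(v^*P_{21}u+[h,F_2v])$. This is real linear in $v$, so it is nonnegative for all $v$ if and only if $F_1u+h\in\cM$. Therefore, given (C1) and (C2), condition (C3) is equivalent to (ii).
\end{proof}

The codimension count in the next proof follows an idea from \cite{BH}.

\begin{lem}\label{lem:const}
$\cM^0=F\ker P$, and $n_1+\iota_\cM(T_W[\eps])=\kappa_1+\pi_\bk(\eps)$ for all $\eps\in\cS_\bullet^{\ptq}$.
\end{lem}
\begin{proof}
Equip $\cK=H_2^m\oplus\CC^{n_1}\oplus\CC^{n_1}$ with the form
\[
[(h,u,w),(h',u',w')]=[h,h']-u'^*P_{11}u+w'^*u+u'^*w.
\]
This is a Kre\u{\i}n space whose finite dimensional part has signature $(n_1,n_1)$. The subspace
\[
\cX=\{(F_2v,\,u,\,P_{11}u+P_{12}v):\ \col(u,v)\in\CC^n\}
\]
has dimension $n$ and Gram matrix $P$. The map $F_1u+h\mapsto(h,u,0)$ identifies $\cM$ isometrically with $\cX^{[\perp]}$. Hence $\cM^0=\cX\cap\cX^{[\perp]}$, which corresponds to $F\ker P$. Decompose $\cX$ into an orthogonal sum $\cX_++\cX_-+\cM^0$, where $\cX_+$ is positive and $\cX_-$ is negative of dimension $\kappa_1$.

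The space $\cG_E\cap H_2^m$ is contained in $\cM_\bk$ and is a maximal nonpositive subspace of $H_2^m\supset\cM_\bk$. Therefore $\cL=\cG_{T_W[E]}\cap\cM$ is a maximal nonpositive subspace of $\cM$. In particular, it contains $\cM^0$.

We claim that $\cL\dotplus\cX_-$ is maximal nonpositive in $\cK$. Let $\cL'$ be a nonpositive subspace containing it, and let $x\in\cL'$. After subtracting an element of $\cX_-$, we have $x=x_++x'$ with $x_+\in\cX_+$ and $x'$ orthogonal to $\cX_++\cX_-$. Neutral vectors of $\cL'$ are orthogonal to $\cL'$, so $x'$ is also orthogonal to $\cM^0$. Thus $x'\in\cM$. For $y\in\cL$,
\[
[y+x',y+x']\le[y+x,y+x]\le0,
\]
so $x'\in\cL$ by maximality. Then $x_+\in\cL'$, whence $x_+=0$. This proves the claim.

A maximal nonpositive subspace projects bijectively onto the negative part of a fundamental decomposition. Here that part is the sum of $H_2^q$ and a space of dimension $n_1$. Hence the map that sends $(h,u,w)$ to the last $q$ components of $h$ has index $n_1$ on $\cL\dotplus\cX_-$, and index $n_1-\kappa_1$ on $\cL$. This means that $\iota_\cM(T_W[E])=\kappa_1-n_1$, which is the asserted formula for $\eps=E$. Lemma~\ref{lem:cov} and \eqref{eq:triang} give it for all $\eps$.
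\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sub:pf1}
Every $s\in\cS_\bullet^{\ptq}$ equals $T_W[\eps]$ for exactly one $\eps\in\cS_\bullet^{\ptq}$. By \eqref{eq:compare} and Lemma~\ref{lem:const},
\[
\kappa_1+\pi_\bk(\eps)-M_\pi(s)
=\dim\frac{\cG_s\cap H_2^m}{\cG_s\cap H_2^m\cap\cM}+\bigl(n_1-\dim P_-(\cG_s\cap\cM)\bigr).
\]
Both terms on the right are nonnegative. By Lemma~\ref{lem:cond}, they both vanish if and only if $s$ satisfies (C1)--(C3). This proves (I) and the inequality in (II).

Let $G=d^{-1}(\eps-E)$. Then $\cM=\Theta H_2^m$ and $\cG_s=\Theta\cG_G$. By \eqref{eq:graph}, $\cG_s\cap\cM=\Theta\col(h_r,\theta_r)H_2^q$, so (b) is equivalent to (ii).

The mvf $\Psi=[\,\theta_\ell\ \ -h_\ell\,]\Theta^{-1}$ has kernel $\cG_s$ in $L_2^m$ and maps $\cM$ onto $H_2^p$. Hence $\ker H_\Psi=H_2^m\cap(\cM+\cG_s)$, and (a) is equivalent to
\begin{equation}\label{eq:a}
H_2^m\cap(\cM+\cG_s)=H_2^m\cap\cM.
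\end{equation}
This implies (i). Conversely, (ii) gives $\cM+\cG_s=(H_2^m\cap\cM)+\cG_s$, and then (i) gives \eqref{eq:a}. So (a) and (b) together are equivalent to (i) and (ii) together, which proves (II).

Finally, by (O) and Lemma~\ref{lem:const}, the map $u\mapsto Fu$ is an isomorphism of $\ker P$ onto the space \eqref{eq:iso}, of dimension $\sum k_i$. Since $W(\mu)$ is invertible, the elements of that space which vanish to order at least $j$ at $\mu$ form a subspace of codimension $\sum\min\{k_i,j\}$. This is (III). \qed

\begin{remark}\label{rem:obs}
If (O) fails, then $Z=\{u:Fu\equiv0\}$ has the form $Z_1\oplus Z_2$ with $A_iZ_i\subset Z_i$, and $CZ=0$. Every solution satisfies $P_s=P$ by \cite[Corollary 3.4]{DD10}, and $P_sZ=0$. So either $PZ\ne0$ and there are no solutions, or the data pass to $\CC^n/Z$, where (O) holds.
\end{remark}

\begin{example}
Let $p=1$, $q=2$, $n_2=0$ and
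\[
A_1=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad
C=\begin{bmatrix}1&0\\0&1\\1&0\end{bmatrix},\qquad
P=\begin{bmatrix}0&0\\0&1\end{bmatrix}.
\]
Then (B1)--(B3) hold and $s=[\,0\ \ 1\,]$ is a solution. But (B4) fails, because $\ker P$ has no $A_1$-invariant complement. So the main theorems of \cite{DD10} apply for no value of $\kappa$. The construction above gives $\kappa_1=0$, $\bk=(1)$ and
\[
W(\lam)=\frac1{2\lam^2}\begin{bmatrix}3\lam&2&-\lam\\2\lam^2&2\lam&-2\lam^2\\ \lam&2&\lam\end{bmatrix}.
\]
The parameters in \eqref{eq:main1} are the $\eps\in\cS_\bullet^{1\times2}$ with $M_\pi\bigl(\lam^{-1}(\eps-[\,0\ \ 1\,])\bigr)=\kappa$.
\end{example}

\section{Parametrization of solutions for arbitrary symbols}

The proof of Theorem~\ref{thm:2} has three steps. We first treat a completely indeterminate problem. We then reduce the general problem to this one by an affine substitution, which does not preserve the number of poles. Finally we show that the change in the number of poles is measured by a rational lattice, to which Lemma~\ref{lem:normal} applies.

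A family of $\ptq$ mvf's of bounded type is called {\it full} if the columns of its members span $\gF^p$ and their rows span $\gF^q$.

\subsection{The completely indeterminate case}
For $\kappa=0$ the next proposition is classical \cite{Ad}. The point is that the same formula preserves the number of poles.

\begin{proposition}\label{prop:ci}
Let $f\in\cB^{\ptq}$ and suppose that $\{g-f:g\in\cN_0(f)\}$ is full. Then there are $h\in H_\infty^{\ptq}$, $s_1\in\cS^{p\times p}$, $s_2\in\cS^{q\times q}$ and $\chi\in\cS^{q\times p}$, with $s_1,s_2$ invertible at every point of $\DD$ and $\|\chi\|<1$ a.e.\ on $\TT$, such that
\begin{equation}\label{eq:red}
\eps\longmapsto f+h+s_1\eps(I_q-\chi\eps)^{-1}s_2
\end{equation}
maps $\cS_\kappa^{\ptq}$ bijectively onto $\cN_\kappa(f)$ for every $\kappa\ge0$.
\end{proposition}
\begin{proof}
1) Suppose first that $f\in\cW^{\ptq}$ and $\|f\|_\infty<1$. Let $\cM=\left[\begin{smallmatrix}I&f\\0&I\end{smallmatrix}\right]H_2^m$. A vector of $\cM^0$ is orthogonal to $H_2^p\oplus0$, so it has the form $\col(H_fy,y)$. It is also neutral, so $y=0$. By Lemma~\ref{lem:normal}, $\cM=WH_2^m$ with $W$ $J$-unitary. Thus $W=\left[\begin{smallmatrix}I&f\\0&I\end{smallmatrix}\right]\Phi$, where $\Phi=[\varphi_{ij}]$ is invertible over $\cW\cap H_\infty$. By Lemma~\ref{lem:cov},
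\[
\rank H_{T_W[\eps]-f}=\rank H_\eps+\wind\det w_{22}.
\]
Both ranks have minimum zero on $\cB^{\ptq}$, so the winding number is zero. Hence $T_W[\cS_\kappa^{\ptq}]=\cN_\kappa(f)$, and $w_{22}=\varphi_{22}$ is invertible over $H_\infty$.

Now $T_W$ has the form \eqref{eq:red} with the holomorphic coefficients
\[
h=\varphi_{12}\varphi_{22}^{-1},\quad
s_1=\varphi_{11}-\varphi_{12}\varphi_{22}^{-1}\varphi_{21},\quad
s_2=\varphi_{22}^{-1},\quad \chi=-\varphi_{22}^{-1}\varphi_{21}.
\]
The determinants of $s_1$ and $s_2$ have no zeros in $\DD$, and $\|h\|_\infty\le2$. On $\TT$, the $J$-unitarity of $W$ shows that $s_1=(w_{11}^*)^{-1}$ is contractive and that $\chi\chi^*+s_2s_2^*=I_q$. Since $\|\chi(0)\|<1$, we can multiply $W$ on the right by a constant $J$-unitary matrix to arrange that $\chi(0)=0$.

2) For $g\in L_\infty^{\ptq}$ and $0<\rho<1$, put $g_\rho(t)=\rho\sum_j\rho^{|j|}\widehat g(j)t^j$. Then $g_\rho\in\cW^{\ptq}$, $\|g_\rho\|_\infty\le\rho\|g\|_\infty$, and $g_\rho\to g$ weak$^*$ as $\rho\to1$. If $G\in\gH^{\ptq}$ and $G_\pm=P_\pm G$, then $G_-$ is rational and
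\[
G_\rho(\lam)=\rho G_+(\rho\lam)+\rho G_-(\lam/\rho).
\]
So $M_\pi(G_\rho)=M_\pi(G)$, and $G_\rho\to G$ in $\DD$ away from the poles of $G$. In particular, $g\in\cN_\kappa(f)$ implies $g_\rho\in\cN_\kappa(f_\rho)$.

Let $f$ be as in the proposition, and let $h^\rho,s_1^\rho,s_2^\rho,\chi^\rho$ be the coefficients obtained in 1) for $f_\rho$. Along a sequence $\rho\to1$ they converge locally uniformly to bounded mvf's $h,s_1,s_2,\chi$. The mvf's $s_1$ and $[\,\chi\ \ s_2\,]$ are in the Schur class, and $\chi(0)=0$.

3) Let $g\in\cN_\kappa(f)$. There are $\eps^\rho\in\cS_\kappa^{\ptq}$ such that
\[
(g-f)_\rho=h^\rho+s_1^\rho\eps^\rho(I_q-\chi^\rho\eps^\rho)^{-1}s_2^\rho.
\]
By Lemma~\ref{lem:compact}, a subsequence of $\eps^\rho$ converges to some $\eps\in\cS_\bullet^{\ptq}$ with $M_\pi(\eps)\le\kappa$. Passing to the limit in $\DD$, we see that $g$ is the image of $\eps$ under \eqref{eq:red}, provided that $\det(I_q-\chi\eps)\not\equiv0$.

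For $\kappa=0$ the proviso holds because $\chi(0)=0$. Since $f\in\cN_0(f)$, subtraction shows that every difference $g-f$ with $g\in\cN_0(f)$ has the form $s_1Xs_2$ with $X$ over $\gF$. By fullness, $\det s_1$ and $\det s_2$ do not vanish identically. By Hurwitz's theorem they have no zeros in $\DD$. The inequality $\chi\chi^*\le I_q-s_2s_2^*$ now gives $\|\chi\|<1$ a.e.\ on $\TT$. Hence the proviso holds for every $\eps\in\cS_\bullet^{\ptq}$.

4) Conversely, let $\eps\in\cS_\kappa^{\ptq}$. The mvf's $G^\rho=h^\rho+s_1^\rho\eps(I_q-\chi^\rho\eps)^{-1}s_2^\rho$ satisfy $M_\pi(G^\rho)=\kappa$ and $\|f_\rho+G^\rho\|_\infty\le1$. By Lemma~\ref{lem:compact}, their limit $G=h+s_1\eps(I_q-\chi\eps)^{-1}s_2$ belongs to $\gH^{\ptq}$, and $M_\pi(G)\le\kappa$ and $\|f+G\|_\infty\le1$.

The map \eqref{eq:red} is injective, since $X=\eps(I_q-\chi\eps)^{-1}$ implies $\eps=X(I_q+\chi X)^{-1}$. By 3) and 4) it is a bijection of $\cS_\bullet^{\ptq}$ onto $\cN_\bullet(f)$, and neither it nor its inverse increases $\kappa$. So it preserves $\kappa$.
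\end{proof}

\subsection{Reduction of the general case}
We use two known results.

The first is the theorem of Davis, Kahan and Weinberger \cite{DKW}. If three blocks of a $2\times2$ block matrix are fixed, then the values of the fourth block that make the matrix contractive, if there are any, form a ball $\{X_c+R_\ell ZR_r:\|Z\|\le1\}$ with $0\le R_\ell\le I$ and $0\le R_r\le I$. The matrices $X_c,R_\ell,R_r$ are expressed through the fixed blocks by sums, products, square roots and Moore--Penrose inverses. In particular they are Borel functions of these blocks.

The second is the theorem of Wiener and Masani \cite{WM}. A bounded nonnegative mvf on $\TT$ whose determinant has an integrable logarithm can be written both as $\varphi\varphi^*$ and as $\psi^*\psi$, where $\varphi,\psi$ are square mvf's over $H_\infty$ with outer determinants.

\begin{proposition}\label{prop:reduce}
Suppose that $\cN_\bullet(f)$ has more than one element, and fix $g_0\in\cN_\bullet(f)$. Then there are
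\begin{itemize}
\item mvf's $\alpha\in H_\infty^{p\times p'}$ and $\beta\in H_\infty^{q'\times q}$, of ranks $p'\ge1$ and $q'\ge1$ at every point of $\DD$,
\item a finite Blaschke product $B$,
\item a mvf $f'\in\cB^{p'\times q'}$ that satisfies the hypothesis of Proposition~\ref{prop:ci},
\end{itemize}
such that $Z\mapsto g_0+B^{-1}\alpha(Z-f')\beta$ maps $\cN_\bullet(f')$ bijectively onto $\cN_\bullet(f)$.
\end{proposition}
\begin{proof}
Let $\mathcal U\subset\gF^p$ be the span of the columns of all the mvf's $g-g_0$ with $g\in\cN_\bullet(f)$, and let $p'=\dim\mathcal U$. As $\mathcal U$ is defined by linear equations with coefficients in $H_\infty$, the space $\mathcal U\cap H_2^p$ is closed and shift invariant. It also spans $\mathcal U$. By the Beurling--Lax theorem it equals $\alpha_0H_2^{p'}$ with $\alpha_0$ inner. If $\alpha_0(\om)u=0$ for some $\om\in\DD$, then $\alpha_0u/(\lam-\om)\in\alpha_0H_2^{p'}$, which forces $u=0$. So $\alpha_0$ has rank $p'$ throughout $\DD$.

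A mvf $G$ over $\gH$ with columns in $\mathcal U$ equals $\alpha_0G'$, where $G'=\alpha_0^*G$ has entries in $\gH$ and has the same row span as $G$. The same argument for the rows gives a $*$-inner mvf $\beta_0\in H_\infty^{q'\times q}$ of rank $q'$ throughout $\DD$ such that
\begin{equation}\label{eq:affine}
\cN_\bullet(f)=\{g_0+\alpha_0X\beta_0:\ X\in\gH^{p'\times q'},\ \|g_0+\alpha_0X\beta_0\|_\infty\le1\}.
\end{equation}
By construction the mvf's $X$ that occur in \eqref{eq:affine} form a full family. Choose a finite full subfamily $X_1,\dots,X_l$.

Complete $\alpha_0(t)$ and $\beta_0(t)$ measurably to unitary matrices. By \cite{DKW}, for almost every $t\in\TT$,
\begin{equation}\label{eq:ball}
\{X:\ \|g_0(t)+\alpha_0(t)X\beta_0(t)\|\le1\}=\{X_c(t)+R_\ell(t)ZR_r(t):\ \|Z\|\le1\},
\end{equation}
with measurable $X_c,R_\ell,R_r$. This ball contains $0$ and each $X_i(t)$. Hence
\[
\sum_iX_iX_i^*\le4lR_\ell^2,\qquad \sum_iX_i^*X_i\le4lR_r^2.
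\]
By fullness and the Cauchy--Binet formula, the determinant of each left hand side is at least $|\gamma|^2$ for some nonzero $\gamma\in\gH$. Thus $\log\det R_\ell$ and $\log\det R_r$ are integrable. By \cite{WM}, $R_\ell^2=\varphi\varphi^*$ and $R_r^2=\psi^*\psi$, where $\varphi,\psi$ are over $H_\infty$ and have outer determinants.

Choose $B$ so that every $BX_i$ is holomorphic, and put $f'=-B\varphi^{-1}X_c\psi^{-1}$. The mvf's $R_\ell^{-1}\varphi$, $\psi R_r^{-1}$ and $B$ are unitary a.e.\ on $\TT$. So the ball \eqref{eq:ball} equals
\[
\{B^{-1}\varphi(Z-f')\psi:\ \|Z\|\le1\}.
\]
It contains $0$, so $f'\in\cB^{p'\times q'}$. For $Z\in\cB^{p'\times q'}$, Smirnov's maximum principle shows that $Z-f'$ has entries in $H_\infty$ (respectively, $\gH$) if and only if $\varphi(Z-f')\psi$ does. Together with \eqref{eq:affine}, this gives the asserted bijection with $\alpha=\alpha_0\varphi$ and $\beta=\psi\beta_0$. It also shows that $f'+B\varphi^{-1}X_i\psi^{-1}\in\cN_0(f')$ for each $i$. Hence $\{Z-f':Z\in\cN_0(f')\}$ is full.
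\end{proof}

\subsection{Counting poles}

\begin{lem}\label{lem:count}
Let $G_0\in\gH^{\ptq}$ and $\chi\in H_\infty^{q'\times p'}$, and let $B$ be a finite Blaschke product. Let $\alpha\in H_\infty^{p\times p'}$ and $\beta\in H_\infty^{q'\times q}$ have ranks $p'$ and $q'$ at every point of $\DD$, and put $m'=p'+q'$. Then there are a rational lattice $\cM\subset L_2^{m'}$ and an integer $c$ such that
\[
M_\pi(G_0+B^{-1}\alpha X\beta)=c+\iota_\cM(\eps)
\]
whenever $\eps\in\cS_\bullet^{p'\times q'}$, the mvf $X=\eps(I_{q'}-\chi\eps)^{-1}$ is defined, and $M_\pi(X)=M_\pi(\eps)$.
\end{lem}
\begin{proof}
Put $G=G_0+B^{-1}\alpha X\beta$. Let $\Omega\subset\DD$ be the finite set of poles of $G_0$ and zeros of $B$. Near every point of $\DD$, the mvf $\alpha$ has a holomorphic left inverse and $\beta$ has a holomorphic right inverse. Hence $M_\pi(G,\om)=M_\pi(X,\om)$ for $\om\notin\Omega$.

Let $\om\in\Omega$, and let $\cF$ be the field of meromorphic germs at $\om$. Consider the $\cO$-module
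\[
\Lambda_\om=\{\col(\xi,\beta y):\ \xi\in\cF^{p'},\ y\in\cO^q,\ G_0y+B^{-1}\alpha\xi\in\cO^p\}.
\]
It does not depend on $\eps$. The one sided inverses show that it lies between $(\lam-\om)^l\cO^{m'}$ and $(\lam-\om)^{-l}\cO^{m'}$ for some $l$, which we take the same for all $\om\in\Omega$.

Let $Y=\{y\in\cO^q:Gy\in\cO^p\}$, and let $Y_0$ be the kernel of $\beta$ in $\cO^q$. Since $G=G_0$ on $Y_0$, the number $c_\om=\dim Y_0/(Y\cap Y_0)$ does not depend on $\eps$. Also,
\[
\beta Y=\{\eta\in\cF^{q'}:\ \col(X\eta,\eta)\in\Lambda_\om\},\qquad
\dim\cO^q/Y=c_\om+\dim\cO^{q'}/\beta Y.
\]
Let $\cG_{X,\om}=\col(X,I_{q'})\cF^{q'}$. By \eqref{eq:local},
\begin{equation}\label{eq:loc2}
M_\pi(G,\om)-M_\pi(X,\om)=c_\om+\dim(\cG_{X,\om}\cap\cO^{m'}:\cG_{X,\om}\cap\Lambda_\om).
\end{equation}

Let $S=\left[\begin{smallmatrix}I_{p'}&0\\-\chi&I_{q'}\end{smallmatrix}\right]$, which is invertible over $H_\infty$. Let $B_1$ be the Blaschke product with a zero of order $l$ at each point of $\Omega$, and define
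\[
\cM=\{x\in B_1^{-1}H_2^{m'}:\ \text{the germ of }Sx\text{ at }\om\text{ belongs to }\Lambda_\om\text{ for all }\om\in\Omega\}.
\]
This space is shift invariant and contains $B_1H_2^{m'}$, so it is a rational lattice.

Let $\eps=\eps_r\theta_r^{-1}$ be a coprime factorization and $Q=\col(\eps_r,\theta_r)$. Then $Q$ has a left inverse over $H_\infty$, and $\cG_{X,\om}=SQ\cF^{q'}$. So the last term of \eqref{eq:loc2} equals $\dim(\cO^{q'}:D_\om)$, where
\[
D_\om=\{y\in\cF^{q'}:\ SQy\in\Lambda_\om\}
\]
lies between $(\lam-\om)^l\cO^{q'}$ and $(\lam-\om)^{-l}\cO^{q'}$. Similarly, $\cG_\eps\cap H_2^{m'}=QH_2^{q'}$ and $\cG_\eps\cap\cM=QD$, where $D$ consists of the $y\in B_1^{-1}H_2^{q'}$ whose germ at each $\om\in\Omega$ is in $D_\om$. By Hermite interpolation, taking germs gives an isomorphism
\[
B_1^{-1}H_2^{q'}/B_1H_2^{q'}\ \cong\ \bigoplus_{\om\in\Omega}(\lam-\om)^{-l}\cO_\om^{q'}/(\lam-\om)^l\cO_\om^{q'}.
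\]
Therefore, in view of \eqref{eq:compare},
\[
\sum_{\om\in\Omega}\dim(\cO_\om^{q'}:D_\om)=\dim(H_2^{q'}:D)=\iota_\cM(\eps)-M_\pi(\eps).
\]
Summing \eqref{eq:loc2} over $\Omega$ proves the lemma with $c=\sum c_\om$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{sub:pf2}
By \eqref{eq:AAK}, $\cN_{\kappa_1}(f)$ is not empty. Suppose that $\cN_\bullet(f)$ has more than one element. Apply Proposition~\ref{prop:reduce} to $f$ and then Proposition~\ref{prop:ci} to $f'$. Put
\[
G_0=g_0-f+B^{-1}\alpha h\beta,\qquad a=B^{-1}\alpha s_1,\qquad b=s_2\beta,\qquad
S=\begin{bmatrix}I_{p'}&0\\-\chi&I_{q'}\end{bmatrix}.
\]
Then $\sigma\mapsto f+G_0+aT_S[\sigma]b$ is a bijection of $\cS_\bullet^{p'\times q'}$ onto $\cN_\bullet(f)$. Since $s_1$ and $s_2$ are invertible throughout $\DD$, Proposition~\ref{prop:ci} also gives $M_\pi(T_S[\sigma])=M_\pi(\sigma)$. Lemma~\ref{lem:count}, with $\alpha s_1$ and $s_2\beta$ in place of $\alpha$ and $\beta$, yields
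\[
M_\pi(G_0+aT_S[\sigma]b)=c+\iota_\cM(\sigma).
\]
Write $\cM=W\cM_\bk$ as in Lemma~\ref{lem:normal}, with $J=j_{p'q'}$, and put $V=SW$ and $\sigma=T_W[\eps]$. By Lemma~\ref{lem:cov}, the map \eqref{eq:main2} is a bijection of $\cS_\bullet^{p'\times q'}$ onto $\cN_\bullet(f)$, and
\[
M_\pi(\mathsf T[\eps]-f)=c'+\pi_\bk(\eps)
\]
with $c'$ independent of $\eps$. The minimum of $\pi_\bk$ is $\pi_\bk(E)=0$, so $c'=\kappa_1$ by \eqref{eq:AAK}. \qed

\subsection{Proof of Theorem~\ref{thm:3}}\label{sub:pf3}
(I) Consider any representation \eqref{eq:main2}. We have $[\,I\ \ -T_V[\eps']\,]V=L_{\eps'}[\,I\ \ -\eps'\,]$, where $L_{\eps'}=v_{11}-T_V[\eps']v_{21}$ is invertible over $\gF$ because $V$ is. Hence
\[
\mathsf T[\eps]-\mathsf T[\eps']=aL_{\eps'}(\eps-\eps')(v_{21}\eps+v_{22})^{-1}b.
\]
Fixing one of $\eps,\eps'$ and varying the other gives the description of $p'$ and $q'$. The formula also shows that $\mathsf T$ preserves the ranks of differences.

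Let $\eps\in\cE_j^{p'\times q'}(\bk)$, $\eps'\in\cE_0^{p'\times q'}(\bk)$ and $G=d^{-1}(\eps-E)$. By \eqref{eq:E0}, the mvf's $\eps-\eps'$ and $\eps-E$ have the same last $\nu$ columns and the same last $\nu$ rows.

Suppose that these columns have rank $l$, and choose $l$ independent ones. Consider the vectors $y=\col(0,\xi)\in H_2^{q'}$ in which $\xi_i$ is a polynomial of degree less than $k_i$ for the chosen $i$, and $\xi_i=0$ otherwise. If $H_Gy=0$, then the sum $\eps y=Ey+dGy$ is orthogonal and $\|Ey\|=\|y\|$. As $\eps$ is contractive, $(\eps-E)y=0$, and so $y=0$. Thus $H_G$ is injective on this space. It follows that
\[
k_1+\dots+k_l\le j\qquad\text{and}\qquad\rank(\eps-\eps')\le q'-\nu+l.
\]
If the last $\nu$ rows have rank $l'$, take $y\in H_2^{p'}$ of the same form. Then $d^*y\perp H_2^{p'}$. If $H_G^*d^*y=0$, the sum $\eps^*y=E^*y+G^*d^*y$ is orthogonal, and again $y=0$. So $k_1+\dots+k_{l'}\le j$ and $\rank(\eps-\eps')\le p'-\nu+l'$. This proves the upper bound in \eqref{eq:rho}.

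The bound is attained by $\eps=\diag(0,0_{l\times l},I_{\nu-l})$, for which $\pi_\bk(\eps)=k_1+\dots+k_l$, together with $\eps'=\diag(\widetilde\eps,I_\nu)$, where $\widetilde\eps$ is a constant contraction of full rank. Formula \eqref{eq:rho} determines $\nu$ and all the sums $k_1+\dots+k_l$.

(II) Let $j=\kappa-\kappa_1>0$. If $\nu=\min\{p',q'\}$ and $j<k_1$, then $\varrho(\kappa)=0$, so $\cN_\kappa(f)$ is empty. If $\nu<\min\{p',q'\}$, then $\cE_j^{p'\times q'}(\bk)$ contains $\diag(\widetilde\eps,I_\nu)$ for every $\widetilde\eps\in\cS_j^{(p'-\nu)\times(q'-\nu)}$. If $\nu\ge1$ and $j\ge k_1$, it contains the mvf obtained from $E$ by replacing the first diagonal entry of $I_\nu$ with $\lam^{k_1-j}/2$.

It remains to treat the Fredholm case. Let $n_0=\dim\ker\bP$. For $\tau>1$ close to $1$ we have $\nu_-(I-\tau^2H_f^*H_f)=\kappa_1+n_0$. Applying \eqref{eq:AAK} to $\tau f$ gives $g\in\cN_{\kappa_1+n_0}(f)$ with $\|g\|_\infty<1$. All small constant perturbations of $g$ lie in the same set. Hence the second alternative holds, $p'=p$, $q'=q$ and $\varrho(\kappa_1+n_0)=\min\{p,q\}$. So $\sum k_i\le n_0$.

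For the reverse inequality we may assume that $q\le p$, since transposition of $f$ changes none of $\kappa_1$, $n_0$ and $\varrho$. Let $\cX$ be the spectral subspace of $\bP$ for $(-\infty,0]$. For $g\in\cN_\kappa(f)$, the space $\cX_g=\cX\cap\ker H_{g-f}$ has dimension at least $\kappa_1+n_0-\kappa$. For $y\in\cX_g$,
\[
\|y\|\le\|H_fy\|=\|P_-gy\|\le\|gy\|\le\|y\|,
\]
so $\bP y=0$ and $gy=H_fy$. In particular, $\cX_{g'}=\ker\bP$ for $g'\in\cN_{\kappa_1}(f)$. If $\kappa<\kappa_1+n_0$, then $(g-g')y=0$ for some $y\ne0$. Thus $\varrho(\kappa)<q$ for such $\kappa$, and $\sum k_i\ge n_0$. \qed

\begin{example}\label{ex:hidden}
Let $p=q=1$, $k\ge1$, $w=1+\lam^k$ and $f=\lam^{-k}w/|w|$ on $\TT$. Since $|f|=1$, we have $\bP\ge0$. We show that $\ker\bP=\{0\}$ and yet $\bk=(k)$.

If $\bP y=0$, then $fy\in H_2^\perp$. Multiplying by $\overline{w^{1/2}}$ shows that $w^{1/2}y$ is a polynomial of degree less than $k$. Since $y\in L_2$, this polynomial vanishes at the $k$ zeros of $w$. So $y=0$.

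The function $f-\lam^{-k}w=f(1-|w|)$ belongs to $\cN_k(f)$. Now let $f-X\in\cN_j(f)$ with $j<k$. Then $|X|^2\le2|w|\re(\lam^kX/w)$ on $\TT$. Let $u$ be the monic polynomial of degree $j$ whose zeros are the poles of $X$. Then $\lam^k|u|^2X=\lam h$ with $h\in H_\infty$, and
\[
c|h|^2/|w|\le\re(\lam h/w)\qquad\text{for some }c>0.
\]
Put $v_\rho=1+\rho\lam^k$ and $\om_\rho=(1-\rho)/|v_\rho|^2$. Multiply the last inequality by $|w/v_\rho|^2$ and integrate over $\TT$ against normalized Lebesgue measure. Since $\overline w=\overline{v_\rho}+(1-\rho)\lam^{-k}$ and $\int\lam h/v_\rho=0$, we obtain
\[
c\int\frac{|h|^2|w|}{|v_\rho|^2}\le\int|h|\,\om_\rho.
\]
Here $\int\om_\rho\le1$, $\om_\rho\le2/|w|$, and $\om_\rho\to0$ a.e.\ as $\rho\to1$. By Fatou's lemma $|h|^2/|w|$ is integrable. By dominated convergence $\int|h|^2\om_\rho\to0$, and hence $\int|h|\om_\rho\to0$. Fatou's lemma now gives $h=0$.

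Thus $\cN_0(f)=\{f\}$ and $\cN_j(f)=\emptyset$ for $0<j<k$. By Theorem~\ref{thm:3}, $\bk=(k)$.
\end{example}

\subsection{The Schur--Takagi interpolation problem}
Let $b_1$ and $b_2$ be inner mvf's of sizes $p\times p$ and $q\times q$, and let $K\in H_\infty^{\ptq}$. As in \cite{DD10}, the solution set $\mathcal{TS}_\kappa(b_1,b_2,K)$ of the Takagi--Sarason problem consists of the $s\in\bigcup_{j\le\kappa}\cS_j^{\ptq}$ for which $b_1^{-1}(s-K)b_2^{-1}$ belongs to $\gH^{\ptq}$ and has exactly $\kappa$ poles. The solution set of the Schur--Takagi problem is $\cS_\kappa(b_1,b_2,K)=\mathcal{TS}_\kappa(b_1,b_2,K)\cap\cS_\kappa^{\ptq}$.

\begin{corollary}\label{cor:ST}
Let $f=b_1^*Kb_2^*$ and $\kappa_1=\nu_-(I-H_f^*H_f)$. If $\kappa_1=\infty$, there are no solutions. Otherwise, either the sets $\mathcal{TS}_\kappa(b_1,b_2,K)$ contain one mvf in all, which occurs for $\kappa=\kappa_1$, or, in the notation of Theorem~\ref{thm:2}, for every $\kappa\ge0$,
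\begin{align*}
\mathcal{TS}_\kappa(b_1,b_2,K)&=b_1\mathsf T\bigl[\cE_{\kappa-\kappa_1}^{p'\times q'}(\bk)\bigr]b_2,\\
\cS_\kappa(b_1,b_2,K)&=b_1\mathsf T\bigl[\cE_{\kappa-\kappa_1}^{p'\times q'}(\bk)\bigr]b_2\cap\cS_\kappa^{\ptq}.
\end{align*}
\end{corollary}
\begin{proof}
If $g\in\cN_\kappa(f)$, then $b_1gb_2=K+b_1(g-f)b_2$ belongs to $\gH^{\ptq}\cap\cB^{\ptq}$ and has at most $\kappa$ poles. Hence $\mathcal{TS}_\kappa(b_1,b_2,K)=b_1\cN_\kappa(f)b_2$. Now apply \eqref{eq:AAK} and Theorem~\ref{thm:2}.
\end{proof}

\section{Interpolation in the right half plane}

The substitution $z=(\lam-1)/(\lam+1)$ maps the open right half plane onto $\DD$ and preserves boundary norms and pole multiplicities. So Theorems~\ref{thm:2} and~\ref{thm:3} and Corollary~\ref{cor:ST} carry over directly.

The half plane data of \cite[Section 6]{DD10} consist of $A=\diag(A_1,A_2)$, $C$ and $P=P^*$ with $A^*P+PA+C^*JC=0$, where the spectra of $A_1$ and $-A_2$ lie in the open right half plane. Put
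\[
T=\diag\bigl((A_1+I)^{-1},(A_2-I)^{-1}\bigr),\quad M=(A-I)T,\quad N=(A+I)T,\quad \widetilde C=\sqrt2\,CT.
\]
Then $(M,N,\widetilde C,P)$ satisfies (B1) and (B2), and
\[
C(A-\lam I)^{-1}=\frac{\sqrt2}{\lam+1}\,\widetilde C(M-zN)^{-1}.
\]
The map $x(z)\mapsto\sqrt2\,x(z)/(\lam+1)$ is unitary between the two $L_2$ spaces, preserves the Hardy spaces and intertwines multiplication operators. It therefore carries (C1)--(C3) for the disc into the same conditions for the half plane. Thus Theorem~\ref{thm:1} and Remark~\ref{rem:obs} also describe the solutions of the half plane problem, for every $P$ and every $\kappa$.

\begin{thebibliography}{99}

\bibitem{Ad} V. M. Adamyan, Nondegenerate unitary couplings of semiunitary operators, \emph{Funct. Anal. Appl.} 7 (1973).

\bibitem{AAK} V. M. Adamyan, D. Z. Arov and M. G. Kre\u{\i}n, Analytic properties of the Schmidt pairs of a Hankel operator and the generalized Schur--Takagi problem, \emph{Mat. Sb.} 86(128) (1971), 34--75.

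\bibitem{BB} J. A. Ball and V. Bolotnikov, The bitangential matrix Nevanlinna--Pick interpolation problem revisited, arXiv:1611.07097.

\bibitem{BGR} J. A. Ball, I. Gohberg and L. Rodman, \emph{Interpolation of Rational Matrix Functions}, Oper. Theory Adv. Appl. 45, Birkh\"auser, 1990.

\bibitem{BH} J. A. Ball and J. W. Helton, A Beurling--Lax theorem for the Lie group $U(m,n)$ which contains most classical interpolation theory, \emph{J. Operator Theory} 9 (1983), 107--142.

\bibitem{BeDu} C. Berg and A. J. Dur\'an, The index of determinacy for measures and the $\ell^2$-norm of orthonormal polynomials, \emph{Trans. Amer. Math. Soc.} 347 (1995).

\bibitem{Bol} V. Bolotnikov, Nevanlinna--Pick meromorphic interpolation: the degenerate case and minimal norm solutions, \emph{J. Math. Anal. Appl.} 353 (2009).

\bibitem{BD} V. Bolotnikov and H. Dym, On degenerate interpolation, entropy and extremal problems for matrix Schur functions, \emph{Integral Equations Operator Theory} 32 (1998).

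\bibitem{CG} K. Clancey and I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Oper. Theory Adv. Appl. 3, Birkh\"auser, 1981.

\bibitem{DKW} C. Davis, W. M. Kahan and H. F. Weinberger, Norm-preserving dilations and their applications to optimal error bounds, \emph{SIAM J. Numer. Anal.} 19 (1982), 445--469.

\bibitem{DD10} V. Derkach and H. Dym, Bitangential interpolation in generalized Schur classes, \emph{Complex Anal. Oper. Theory} 4 (2010); arXiv:0901.1171.

\bibitem{DD14} V. Derkach and H. Dym, A generalized Schur--Takagi interpolation problem, \emph{Integral Equations Operator Theory} 80 (2014).

\bibitem{DHS} V. Derkach, S. Hassi and H. de Snoo, Truncated moment problems in the class of generalized Nevanlinna functions, arXiv:1101.0162.

\bibitem{DS} V. Derkach and O. Sukhorukova, Generalized $\gamma$-generating matrices and Nehari--Takagi problem, arXiv:1512.06415.

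\bibitem{Gl} K. Glover, All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, \emph{Internat. J. Control} 39 (1984), 1115--1193.

\bibitem{Kh} A. Kheifets, Parametrization of solutions of the Nehari problem and nonorthogonal dynamics, in: Oper. Theory Adv. Appl. 115, Birkh\"auser, 2000.

\bibitem{KL} M. G. Kre\u{\i}n and H. Langer, \"Uber die verallgemeinerten Resolventen und die charakteristische Funktion eines isometrischen Operators im Raume $\Pi_\kappa$, in: Colloq. Math. Soc. J\'anos Bolyai 5, North-Holland, 1972, 353--399.

\bibitem{LW} M. Langer and H. Woracek, A Pontryagin space approach to the index of determinacy of a measure, preprint.

\bibitem{NS} A. M. Nikolaichuk and I. M. Spitkovskii, Factorization of Hermitian matrix-functions and its applications to boundary-value problems, \emph{Ukrainian Math. J.} 27 (1975).

\bibitem{Pe} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

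\bibitem{Tr} S. R. Treil, The Adamyan--Arov--Kre\u{\i}n theorem: a vector version, \emph{Zap. Nauchn. Sem. LOMI} 141 (1985).

\bibitem{WM} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes I, \emph{Acta Math.} 98 (1957), 111--150.

\bibitem{Wo} H. Woracek, Nevanlinna--Pick interpolation: the degenerated case, \emph{Linear Algebra Appl.} 252 (1997), 141--158.

\end{thebibliography}

\end{document}
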